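\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\wh}{\widehat}
\newcommand{\bsh}{\backslash}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\mass}{mass}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
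\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Xue--Yu class number formulas]
{A short proof of the Xue--Yu class number formulas for totally
definite quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eichler's class number formula counts the ideal classes of an order in a
totally definite quaternion algebra. For residually unramified orders, Xue
and Yu found two companions to it, one for the norm one group and one for
the ideal classes in a spinor class. Their proof, and Voight's shorter
proof of the first formula, rest on the optimal spinor selectivity
theorem, whose local part was established separately for different kinds
of orders. We give a short proof of both formulas that quotes nothing from
selectivity theory. One identity between conductors settles all local
cases at once. The rest is a weighted count of orbits, in which the two
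class numbers come from a group and a subgroup of finite index acting on
the same set.
\end{abstract}

\maketitle

\section{Introduction}

Fix a totally definite quaternion algebra $D$ over a totally real field
$F$, and an $O_F$-order $\cO$ of full rank in $D$. A hat denotes the
tensor product with $\wh{\mathbb Z}$, a subscript $\p$ the completion at a
finite prime of $F$, and a superscript $1$ the subset on which the reduced
norm $\Nr$ equals $1$. Put $U:=\wh\cO^\times$. Eichler's formula computes
the class number $h(\cO)=\abs{D^\times\bsh\wh D^\times/U}$. Xue and Yu
\cite{XY} computed its two relatives
\[
 h^1(\cO):=\abs{D^1\bsh\wh D^1/U^1},\qquad
 h_\scc(\cO):=\abs{D^\times\bsh(D^\times\wh D^1U)/U},
\]
the class number of the norm one group and the number of ideal classes in
the spinor class of $\cO$. Our aim is a simpler proof of their theorem. We
begin with the notation needed to state it.

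For $x\in\wh D^\times$ let $\cO_x:=D\cap x\wh\cO x^{-1}$. These orders form
the \emph{genus} of $\cO$, and those with $x\in D^\times\wh D^1$ form its
\emph{spinor genus}. For any $O_F$-order $\Lambda$ write
$w(\Lambda):=[\Lambda^\times:O_F^\times]$. The masses attached to the
three class numbers are
\[
 \Mass(\cO):=\sum_{x\in D^\times\bsh\wh D^\times/U}\frac1{w(\cO_x)},
 \qquad
 \Mass^1(\cO):=\sum_{x\in D^1\bsh\wh D^1/U^1}\frac1{\abs{\cO_x^1}},
\]
and $\Mass_\scc(\cO)$, the part of the first sum with
$x\in D^\times\wh D^1U$. The wide and narrow class numbers of $F$ are
$h(F)$ and $h^+(F)$, and a subscript $+$ means ``totally positive''.

A \emph{CM order} is an $O_F$-order $B$ of full rank in a totally
imaginary quadratic extension $K/F$. Let $h(B)$ be its class number and
$\bmu(B)$ its group of roots of unity. Let $\scrB$ and $\scrB^1$ be the
sets of CM orders, up to $O_F$-isomorphism, with $w(B)>1$ and with
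$\abs{\bmu(B)}>2$ respectively. An $F$-embedding $\varphi:K\to D$ is an
\emph{optimal embedding} of $B$ into $\cO$ if
$\varphi(K)\cap\cO=\varphi(B)$. These form a set $\Emb(B,\cO)$ on which
$\cO^\times$ acts by conjugation, and likewise locally. Put
\[
 m_\p(B):=\abs{\Emb(B_\p,\cO_\p)/\cO_\p^\times},\qquad
 M(B):=\frac{h(B)}{w(B)}\prod_\p m_\p(B).
\]

\begin{defn}
(1) Set $\Delta(B,\cO)=1$ if $B$ embeds optimally into some order in the
spinor genus of $\cO$, and $\Delta(B,\cO)=0$ if not.

(2) Let $\cN$ be the normalizer of $\wh\cO$ in $\wh D^\times$, and
$\Sigma/F$ the class field of $F_+^\times\Nr(\cN)\subseteq\wh F^\times$.
Set $s(B,\cO)=1$ if $K\subseteq\Sigma$, and $s(B,\cO)=0$ if not.

(3) With $k=O_F/\p$, the quotient of $\cO_\p$ by its Jacobson radical is
$M_2(k)$, $k\times k$, $k$, or the quadratic field extension of $k$. The
\emph{Eichler invariant} $e_\p(\cO)$ is $2,1,0,-1$ in these four cases.
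One calls $\cO$ \emph{residually unramified} if the value $0$ never
occurs. Eichler orders are examples.
\end{defn}

\begin{thm}[{Xue--Yu \cite[Theorem~1.3]{XY}}]\label{thm:main}
For every residually unramified order $\cO$ in $D$,
\begin{align}
 h^1(\cO)&=2\Mass^1(\cO)+\frac1{4h(F)}\sum_{B\in\scrB^1}
   2^{s(B,\cO)}\Delta(B,\cO)(\abs{\bmu(B)}-2)M(B),\label{eq:h1}\\
 h_\scc(\cO)&=\Mass_\scc(\cO)+\frac1{2h^+(F)}\sum_{B\in\scrB}
   2^{s(B,\cO)}\Delta(B,\cO)(w(B)-1)M(B),\label{eq:hsc}
\end{align}
where
\begin{equation}\label{eq:masses}
 \Mass^1(\cO)=\frac{\Mass(\cO)}{2h(F)},\qquad
 \Mass_\scc(\cO)=\frac{\Mass(\cO)}{h^+(F)}.
\end{equation}
When some finite prime ramifies in $D$, the factor
$2^{s(B,\cO)}\Delta(B,\cO)$ may be deleted from both sums. Both class
numbers are then invariants of the genus, and
$h(\cO)=h^+(F)h_\scc(\cO)$, so that $h^+(F)$ divides $h(\cO)$.
\end{thm}

The explicit mass formulas of \cite{XY} are obtained by inserting into
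\eqref{eq:masses} the classical formula of Eichler and K\"orner \cite{Ko},
in which $\mathfrak d$ is the reduced discriminant of $\cO$ and $\Nm$ is
the absolute norm:
\begin{equation}\label{eq:korner}
 \Mass(\cO)=\frac{h(F)\abs{\zeta_F(-1)}\Nm(\mathfrak d)}{2^{[F:\mathbb Q]-1}}
 \prod_{\p\mid\mathfrak d}\frac{1-\Nm(\p)^{-2}}{1-e_\p(\cO)\Nm(\p)^{-1}}.
\end{equation}

Xue and Yu derive \eqref{eq:h1} from the Selberg trace formula, and
\eqref{eq:hsc} from traces of Brandt matrices. The simplest earlier proof
of \eqref{eq:h1} that we know is Voight's \cite{VoA}. He interprets
$h^1(\cO)$ as a number of polarized ideal classes, determines the
polarizations on each ideal class, and counts maximal cyclic subgroups of
unit groups. All three derivations end by quoting the spinor trace formula
\cite[Proposition~4.3]{XYsel}, and this formula in turn depends on the
optimal spinor selectivity theorem. That theorem grew out of work of
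Chinburg and Friedman \cite{CF} and was proved in stages: by Maclachlan
\cite{Ma} for Eichler orders of square-free level; by Arenas,
Arenas-Carmona and Contreras \cite{AAC}, using branches of the
Bruhat--Tits tree, and by Voight \cite[Chapter~31]{Vo} for all Eichler
orders; and by Xue and Yu \cite{XYsel}, with a further local argument, at
primes of Eichler invariant $-1$. The last assertion of
Theorem~\ref{thm:main} has also required an explicit criterion for
$K\subseteq\Sigma$ \cite[Lemma~2.7]{XY}. The recent spinor type number
formula of Lin and Xue \cite{LX} avoids the Selberg trace formula by means
of Burnside's lemma, but relies on the same selectivity theorem.

We make two simplifications. The first is local, and replaces the chain of
results just described. A residually unramified local order has the form
$A\oplus Aj$, with $A$ quadratic and unramified over the base ring. At the
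only primes that need attention, this becomes $A+\pi^n\cM$ with $\cM$
maximal and $\pi$ a uniformizer. If $K$ meets this order in conductor
$\pi^r$, then it meets $\cM$ in conductor $\pi^{\max(r-n,0)}$, because
$A/\pi A$ has no nilpotent elements. Proposition~\ref{prop:local} deduces
everything we need from this identity. It treats all nonzero Eichler
invariants and all residue characteristics together, and the normalizer is
never computed.

The second simplification is global. Both class numbers count orbits on
one set, that of the locally principal right ideals of reduced norm $O_F$.
One of the two groups has index $h^+(F)/h(F)$ in the other, and passing to
a subgroup multiplies masses by the index. So \eqref{eq:h1} needs no
computation beyond the one for \eqref{eq:hsc}. This is a shortcut to the
relation that Voight obtains from polarizations.

The other ideas are borrowed, although we include their proofs. The normal
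form $A\oplus Aj$ is well known; compare \cite[\S1]{Br}. Counting units by
optimal embeddings is Eichler's method, for which see \cite[\S V.2]{Vi} and
\cite[Chapter~30]{Vo}. The subgroup $H$ of Corollary~\ref{cor:coset}, and
the translation of embeddings by its elements, come from
\cite[Chapter~31]{Vo} and \cite{XYsel}; for quadratic forms the idea goes
back to Kneser \cite{Kn}.

Apart from \eqref{eq:korner}, we take for granted only textbook material
\cite{La,Vi,Vo}, chiefly the following.
\begin{itemize}
\item The Skolem--Noether theorem. A quadratic extension of $F$ embeds
 into $D$ if it does so at every place. One has $\Nr(D^\times)=F_+^\times$
 and $\Nr(\wh D^\times)=\wh F^\times$.
\item The numbers $h(\cO)$, $w(\cO)$, $m_\p(B)$ and the set
 $\scrB\supseteq\scrB^1$ are finite, $m_\p(B)=1$ for almost all $\p$, and
 $h^+(F)/h(F)=[O_{F,+}^\times:O_F^{\times2}]$.
\item Class field theory: $E\mapsto F_+^\times\Nm_{E/F}(\wh E^\times)$ is
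 an inclusion-reversing bijection from finite abelian extensions of $F$ to
 open subgroups of $\wh F^\times$ containing $F_+^\times$. The subgroup
 has index $[E:F]$, and it contains $F_\p^\times$ exactly when $\p$ splits
 completely in $E$.
\end{itemize}

Section~\ref{sec:sel} contains the local argument and its global
consequence. The orbit count and the formula for $h_\scc(\cO)$ are in
Section~\ref{sec:mass}, and the formula for $h^1(\cO)$ is deduced in
Section~\ref{sec:h1}. From now on $\cO$ is residually unramified.

\section{Optimal spinor selectivity from a conductor identity}
\label{sec:sel}

Until the end of the proof of Proposition~\ref{prop:local} we work at one
finite prime, and write $F,D,\cO$ for the completions. Let $R$ be the
valuation ring of $F$, with uniformizer $\pi$ and residue field $k$. A bar
denotes the canonical involution of $D$, and $\cN(\cO)$ the normalizer of
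$\cO$ in $D^\times$.

\begin{lem}\label{lem:form}
There are an $R$-subalgebra $A\subset\cO$, isomorphic to $R\times R$ or to
the ring of integers of the unramified quadratic extension of $F$, and an
element $j\in D^\times$ such that
\[
 \cO=A\oplus Aj,\qquad ja=\bar aj\ \ (a\in A),\qquad j^2=-\Nr(j)\in R.
\]
In particular $j\in\cN(\cO)$, and $\Nr(\cO^\times)=\Nr(A^\times)=R^\times$.
\end{lem}

\begin{proof}
The quotient of $\cO$ by its radical is $M_2(k)$, $k\times k$ or a
quadratic field extension of $k$. Each has an element whose minimal
polynomial is separable of degree two. Lift it to $\theta\in\cO$. The
reduced characteristic polynomial of $\theta$ lifts this minimal
polynomial, so $A:=R[\theta]$ is of the stated kind and
$\theta-\bar\theta\in A^\times$. Put $L:=FA$. The pairing $\Tr(x\bar y)$
is $R$-valued on $\cO$ and unimodular on $A$, whence
$\cO=A\oplus(\cO\cap L^\perp)$.

By Skolem--Noether, some $j\in D^\times$ satisfies $ja=\bar aj$ for all
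$a\in L$. The elements of $Lj$ anticommute with the unit
$\theta-\bar\theta$, so they have trace zero. Thus $L^\perp=Lj$. All
fractional ideals of $A$ are principal, so after multiplying $j$ by an
element of $L^\times$ we have $\cO\cap L^\perp=Aj$. Finally $\Tr(j)=0$
gives $j^2=-\Nr(j)$.
\end{proof}

\begin{prop}\label{prop:local}
Let $K\subset D$ be a semisimple quadratic $F$-subalgebra, and put
$W:=\Nr(K^\times)\Nr(\cN(\cO))\subseteq F^\times$.
\begin{enumerate}
\item If $g_1,g_2\in D^\times$ and
 $K\cap g_1\cO g_1^{-1}=K\cap g_2\cO g_2^{-1}$, then
 $\Nr(g_1g_2^{-1})\in W$.
\item If $D$ is a division algebra, then $W=F^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $W\ne F^\times$. Since $W\supseteq R^\times F^{\times2}$, it
is then the group of elements of even valuation. Hence $K$ is the
unramified quadratic field extension of $F$, and $j^2$ has even valuation
$2n\ge0$. As $(aj)^2=\Nr(a)j^2$ for $a\in A^\times$, we can arrange that
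$j=\pi^n\tau$ with $\tau^2=1$.

The action $(a+b\tau)z:=az+b\bar z$ on $L$ identifies $D=L\oplus L\tau$
with $\End_F(L)$. So $D$ is split, which proves (2). If $a+b\tau$
preserves $A$, then $a+b$ and $a\theta+b\bar\theta$ lie in $A$, and so do
$a$ and $b$ because $\theta-\bar\theta$ is a unit. Therefore
\[
 \cM:=\End_R(A)=A\oplus A\tau,\qquad \cO=A\oplus\pi^nA\tau .
\]

Write $O_K=R[\omega]$, so that the orders of $K$ are the rings
$B_i:=R[\pi^i\omega]$ with $i\ge0$. Given $g\in D^\times$, define $r$ and
$m$ by $K\cap g\cO g^{-1}=B_r$ and $K\cap g\cM g^{-1}=B_m$. We claim that
\begin{equation}\label{eq:conductor}
 m=\max(r-n,\,0).
\end{equation}
Put $y:=g^{-1}\pi^m\omega g=a+b\tau$, with $a,b\in A$. From $\pi^ny\in\cO$
we get $r\le m+n$, which proves the claim if $m=0$. Suppose that $m>0$ and
$r<m+n$. Then $\pi^{n-1}y\in\cO$, so $b\in\pi A$. Since $\pi$ divides
$\Tr(y)$ and $\Nr(y)$, we find
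\[
 a^2\equiv y^2=\Tr(y)y-\Nr(y)\equiv0\pmod{\pi\cM}.
\]
The ring $A/\pi A$ is reduced, so $a\in\pi A$ too. Thus $y\in\pi\cM$, that
is, $\pi^{m-1}\omega\in B_m$. This contradiction proves
\eqref{eq:conductor}.

Now regard $L$ as a one-dimensional vector space over
$K\subset\End_F(L)$. Because $O_K$ is a discrete valuation ring, the
$O_K$-span of the lattice $gA$ is generated by some $\xi\in gA$. The full
$R$-lattices between $R\xi$ and $O_K\xi$ are the $B_i\xi$, and the ring of
multipliers of $gA$ in $K$ is $B_m$. Hence $gA=B_m\xi$. The elements
$g_1,g_2$ in (1) have the same $r$, so by \eqref{eq:conductor} they have
the same $m$. It follows that $g_1A=\alpha g_2A$ for some
$\alpha\in K^\times$, and $\Nr(g_1g_2^{-1})\in\Nr(\alpha)R^\times\subseteq W$.
\end{proof}

We go back to the global notation. Let
$C:=\wh F^\times/F_+^\times\wh O_F^\times$ be the narrow class group,
written additively. The reduced norm induces a surjective homomorphism
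$\nu:\wh D^\times\to C$. Lemma~\ref{lem:form} and the equality
$\Nr(D^\times)=F_+^\times$ give
\begin{equation}\label{eq:kernel}
 \Nr(U)=\wh O_F^\times,\qquad \ker\nu=D^\times\wh D^1U .
\end{equation}

\begin{cor}\label{cor:coset}
Let $B$ be a CM order whose fraction field $K$ is contained in $D$. Put
\[
 \cE:=\{x\in\wh D^\times\mid K\cap\cO_x=B\},\qquad
 H:=\nu(\wh K^\times)+\nu(\cN)\subseteq C .
\]
Then $\wh K^\times\cE\cN=\cE$, the set $\nu(\cE)$ lies in one coset of
$H$, and $[C:H]=2^{s(B,\cO)}$. If some finite prime ramifies in $D$, then
$H=C$.
\end{cor}

\begin{proof}
An element $x$ lies in $\cE$ exactly when
$K_\p\cap x_\p\cO_\p x_\p^{-1}=B_\p$ for all $\p$. This gives the first
assertion. For $x,y\in\cE$, each component of $\Nr(xy^{-1})$ lies in the
group $W$ of Proposition~\ref{prop:local}, and almost all components are
units. Hence $\nu(x)-\nu(y)\in H$.

The preimage of $H$ in $\wh F^\times$ is the product of
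$F_+^\times\Nr(\wh K^\times)$ and $F_+^\times\Nr(\cN)$. Its class field is
therefore $K\cap\Sigma$, which has degree $2^{s(B,\cO)}$ over $F$. If $\p$
ramifies in $D$, this preimage contains $F_\p^\times$ by
Proposition~\ref{prop:local}(2), so $\p$ splits completely in
$K\cap\Sigma$. But $K_\p\subset D_\p$ is then a field, and so
$K\cap\Sigma=F$.
\end{proof}

\section{Masses and the count of
\texorpdfstring{$h_\scc(\cO)$}{hsc(O)}}\label{sec:mass}

All the remaining computations use one elementary rule. If a group $G$
acts on a set $T$ with finite stabilizers $G_t$, put
\[
 \mass(G,T):=\sum_{t\in G\bsh T}\frac1{\abs{G_t}}\in[0,\infty].
\]

\begin{lem}\label{lem:count}
\textup{(1)} For every map of $G$-sets $p:T\to Z$,
\[
 \mass(G,T)=\sum_{z\in G\bsh Z}\mass(G_z,p^{-1}(z)).
\]
When $G_z$ is finite, the summand equals $\abs{p^{-1}(z)}/\abs{G_z}$.

\textup{(2)} If $G'\subseteq G$ has finite index, then
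$\mass(G',T)=[G:G']\mass(G,T)$.
\end{lem}

\begin{proof}
The $G$-orbits above the orbit of $z$ correspond to the $G_z$-orbits in
$p^{-1}(z)$, with the same stabilizers. Together with the
orbit-stabilizer theorem this gives (1). For (2), apply (1) to the two
projections of $T\times G/G'$.
\end{proof}

The group $\Omega:=D^\times/O_F^\times$ acts on $X:=\wh D^\times/U$, the
set of locally principal right $\cO$-ideals. The stabilizer of $xU$ is
$\cO_x^\times/O_F^\times$. The action preserves each fiber $X_c$ of
$\nu:X\to C$. For a function $f$ on the $D^\times$-conjugacy classes of
orders in $D$, define
\[
 \av f_c:=\sum_{x\in\Omega\bsh X_c}\frac{f(\cO_x)}{w(\cO_x)}
 \qquad(c\in C).
\]
By \eqref{eq:kernel} we have $\av1_0=\Mass_\scc(\cO)$ and
$\av w_0=h_\scc(\cO)$. We evaluate these sums for $f=1$ and for the
functions $\eps_B(\cO'):=\abs{\Emb(B,\cO')}$. The first result is
\cite[Lemma~3.1]{XY}, proved there with Haar measures, and the second is
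the spinor trace formula of \cite{XYsel}.

\begin{lem}\label{lem:mass}
For every $c\in C$ we have $\av1_c=\Mass(\cO)/h^+(F)$.
\end{lem}

\begin{proof}
Take $g\in\wh D^\times$ and put $V:=U\cap gUg^{-1}$. The $\Omega$-set
$\nu^{-1}(c)/V$ maps onto $X_c$ by $xV\mapsto xU$, and onto $X_{c+\nu(g)}$
by $xV\mapsto xgU$. The fibers have the finite sizes $d:=[U:V]$ and
$d':=[gUg^{-1}:V]$ respectively. By Lemma~\ref{lem:count}(1),
$d\av1_c=d'\av1_{c+\nu(g)}$. Summing over $c$ shows that $d=d'$. Since
$\nu$ is surjective, the numbers $\av1_c$ are all equal, and their sum is
$\Mass(\cO)$.
\end{proof}

\begin{prop}\label{prop:emb}
For every CM order $B$,
\[
 \av{\eps_B}_0=\frac{2^{s(B,\cO)}\Delta(B,\cO)M(B)}{h^+(F)}.
\]
If some finite prime ramifies in $D$, then $\av{\eps_B}_c=M(B)/h^+(F)$ for
every $c\in C$.
\end{prop}

\begin{proof}
If the fraction field $K$ of $B$ does not embed into $D$, the obstruction
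is at a finite prime, so $M(B)=0$ and all terms vanish. Otherwise fix an
inclusion $K\subset D$, let $\cE$ and $H$ be as in
Corollary~\ref{cor:coset}, and put $Y:=\cE/U$ and $Y_c:=Y\cap X_c$. Every
point of $Y$ has stabilizer $\wh B^\times$ in $\wh K^\times$, and hence
stabilizer $B^\times$ in $K^\times$.

Consider the $\Omega$-set of pairs $(xU,\varphi)$ with $xU\in X_c$ and
$\varphi\in\Emb(B,\cO_x)$. We compute its mass by applying
Lemma~\ref{lem:count}(1) to each projection. The first gives
$\av{\eps_B}_c$. For the second, $\Omega$ is transitive on the
$F$-embeddings $K\to D$; the inclusion has stabilizer
$K^\times/O_F^\times$, and the fiber above it is $Y_c$. Thus
\[
 \av{\eps_B}_c=\mass(K^\times/O_F^\times,\,Y_c)
 =\abs{K^\times\bsh Y_c}/w(B).
\]

By Skolem--Noether, sending $x$ to the embeddings
$\alpha\mapsto x_\p^{-1}\alpha x_\p$ identifies $\wh K^\times\bsh Y$ with
$\prod_\p\Emb(B_\p,\cO_\p)/\cO_\p^\times$; at almost all $\p$ the factor
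is one point, represented by $x_\p=1$. Each $\wh K^\times$-orbit in $Y$
consists of $[\wh K^\times:K^\times\wh B^\times]=h(B)$ orbits of
$K^\times$. We obtain Eichler's identity
\begin{equation}\label{eq:total}
 \sum_{c\in C}\av{\eps_B}_c=M(B).
\end{equation}

For $a\in\wh K^\times$ and $z\in\cN$, the map $xU\mapsto axzU$ is a
$K^\times$-equivariant bijection $Y_c\to Y_{c+\nu(az)}$. So
$c\mapsto\av{\eps_B}_c$ is constant on the cosets of $H$, and by
Corollary~\ref{cor:coset} it vanishes outside one coset. In view of
\eqref{eq:total}, each of its nonzero values equals
$M(B)/\abs H=2^{s(B,\cO)}M(B)/h^+(F)$. The orders $\cO_x$ with
$xU\in X_0$ make up the spinor genus of $\cO$, so the value at $0$ is
nonzero exactly when $\Delta(B,\cO)=1$. If a finite prime ramifies in $D$,
then $H=C$, and the function is constant with sum $M(B)$.
\end{proof}

It remains to express the sizes of the unit groups through $1$ and the
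$\eps_B$.

\begin{lem}\label{lem:units}
Every $O_F$-order $\cO'$ in $D$ satisfies
\begin{align}
 w(\cO')&=1+\frac12\sum_{B\in\scrB}(w(B)-1)\,\eps_B(\cO'),\label{eq:w}\\
 \abs{(\cO')^1}&=2+\frac12\sum_{B\in\scrB^1}(\abs{\bmu(B)}-2)\,\eps_B(\cO').
 \label{eq:w1}
\end{align}
\end{lem}

\begin{proof}
Each element of $\cO'\smallsetminus O_F$ lies in exactly one of the CM
orders $B'=K'\cap\cO'$, where $K'$ runs over the quadratic extensions of
$F$ inside $D$. A CM order $B$ has two $O_F$-automorphisms, so
$\eps_B(\cO')/2$ of the orders $B'$ are isomorphic to $B$. Moreover
$B'\cap(\cO')^\times=(B')^\times$, and $B'\cap(\cO')^1=\bmu(B')$ by
Kronecker's theorem. Now count the nontrivial elements of
$(\cO')^\times/O_F^\times$ and the elements of
$(\cO')^1\smallsetminus\{\pm1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $h_\scc(\cO)$]
By \eqref{eq:w},
\[
 \abs{\Omega\bsh X_c}=\av w_c
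 =\av1_c+\frac12\sum_{B\in\scrB}(w(B)-1)\av{\eps_B}_c .
\]
For $c=0$, Lemma~\ref{lem:mass} and Proposition~\ref{prop:emb} give
\eqref{eq:hsc} and the value of $\Mass_\scc(\cO)$. Suppose that a finite
prime ramifies in $D$. The same two results give \eqref{eq:hsc} without
the factor $2^{s(B,\cO)}\Delta(B,\cO)$. This expression is an invariant of
the genus, because $\Mass(\cO)$ and $M(B)$ are. They also show that
$\abs{\Omega\bsh X_c}$ is independent of $c$, and summing over $c$ yields
$h(\cO)=h^+(F)h_\scc(\cO)$.
\end{proof}

\section{The count of \texorpdfstring{$h^1(\cO)$}{h1(O)}}\label{sec:h1}

We retain the notation of Section~\ref{sec:mass} and put
$u:=[O_{F,+}^\times:O_F^{\times2}]=h^+(F)/h(F)$. Weighted sums for the
norm one group differ from those already computed only by a constant.

\begin{prop}\label{prop:index}
For every function $f$ on the $D^\times$-conjugacy classes of orders in
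$D$,
\[
 \sum_{x\in D^1\bsh\wh D^1/U^1}\frac{f(\cO_x)}{\abs{\cO_x^1}}
 =\frac u2\,\av f_0 .
\]
\end{prop}

\begin{proof}
Put
\[
 S:=\{xU\in X\mid\Nr(x)\in\wh O_F^\times\},\qquad
 \Gamma:=\{\delta\in D^\times\mid\Nr(\delta)\in O_F^\times\}/O_F^\times .
\]
By \eqref{eq:kernel}, $S=\wh D^1U/U\simeq\wh D^1/U^1$ and $X_0=\Omega S$.
The reduced norm maps $\Gamma$ onto $O_{F,+}^\times/O_F^{\times2}$ with
kernel $D^1/\{\pm1\}$, so this kernel has index $u$.

An element of $\Omega$ that carries some point of $S$ into $S$ belongs to
$\Gamma$. Hence each $\Omega$-orbit in $X_0$ meets $S$ in exactly one
$\Gamma$-orbit $T=\Gamma xU$, and the stabilizers of $xU$ in $\Gamma$ and
in $\Omega$ agree. By Lemma~\ref{lem:count}(2),
\[
 \sum_{y\in D^1\bsh T}\frac2{\abs{\cO_y^1}}
 =\mass(D^1/\{\pm1\},T)=u\,\mass(\Gamma,T)=\frac u{w(\cO_x)} .
\]
Multiply by $f(\cO_x)/2$, noting that $f(\cO_y)=f(\cO_x)$ on $T$, and sum
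over $\Omega\bsh X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $h^1(\cO)$]
Proposition~\ref{prop:index} with $f=1$ and Lemma~\ref{lem:mass} give
$\Mass^1(\cO)=\frac u2\av1_0=\Mass(\cO)/(2h(F))$. With
$f(\cO')=\abs{(\cO')^1}$, the proposition and \eqref{eq:w1} give
\[
 h^1(\cO)=2\Mass^1(\cO)
 +\frac u4\sum_{B\in\scrB^1}(\abs{\bmu(B)}-2)\av{\eps_B}_0 .
\]
Since $u/h^+(F)=1/h(F)$, Proposition~\ref{prop:emb} turns this into
\eqref{eq:h1}. When a finite prime ramifies in $D$, it gives
\eqref{eq:h1} without the factor $2^{s(B,\cO)}\Delta(B,\cO)$, and this is
again an invariant of the genus.
\end{proof}

\begin{rem}
The hypothesis on $\cO$ entered only through Lemma~\ref{lem:form}. Some
hypothesis is needed: Peng and Xue \cite[\S5]{PX} construct orders, of
Eichler invariant $0$ at some prime, for which $K\subseteq\Sigma$ and yet
$B$ embeds optimally into an order of every spinor genus. For these,
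Corollary~\ref{cor:coset} fails.
\end{rem}

\end{document}
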